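\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\check{H}}
\newcommand{\eM}{\varepsilon M}

\newcounter{steps}
\newcommand{\step}[1]{\refstepcounter{steps}\subsection*{Step~\thesteps. #1}}

\title{On the characterization of ANR-divisors in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

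\maketitle

\begin{abstract}
A compactum is an ANR-divisor if collapsing it to a point inside an absolute neighbourhood retract (ANR) produces an ANR. We characterize ANR-divisors with no restriction on dimension: they are the compacta which have finitely generated \v{C}ech cohomology and are `nearly movable'. This follows from a more general theorem, which decides when the one-point compactification of a locally compact ANR is an ANR. As applications, we show that ANR-divisors are closed under shape domination and under finite products.
\end{abstract}

\section*{Introduction}

Collapsing a subspace to a point is one of the basic constructions of topology. By the theorem of Borsuk, Whitehead and Hanner, the quotient $P/X$ is an ANR whenever $P$ is an ANR and $X\subseteq P$ is a compact ANR. The quotient can also be an ANR when $X$ is locally very bad; this happens, for example, for the pseudo-arc. Hyman~\cite{Hy1} proved that whether $P/X$ is an ANR depends on $X$ alone, and in~\cite{Hy2} he called $X$ an \emph{ANR-divisor} when it is. This paper answers the question: which compacta are ANR-divisors?

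Compacta of trivial shape are ANR-divisors~\cite{Hy2}. The closest earlier result is due to Dydak~\cite{Dy1}: a continuum \emph{of finite shape dimension} is an ANR-divisor if and only if its homology pro-groups are stable and it is nearly $1$-movable in the sense of McMillan~\cite{Mc}. That result rests on a criterion for local $n$-connectedness of the quotient, which was extended to one-point compactifications in~\cite{Dy2}. In infinite dimensions, local $n$-connectedness for all $n$ does not make a space an ANR, and the criterion fails. The problem of characterizing ANR-divisors in general, and the question whether the property is inherited under shape domination, are recorded in the problem lists~\cite{Ge,We}. We settle both.

The key notion is that of a \emph{nearly movable} compactum. A compact subset $X$ of the Hilbert cube is nearly movable if every neighbourhood $U$ of $X$ contains a neighbourhood $V$ such that every map from $U$ to a CW complex which is null-homotopic on $X$ is null-homotopic on $V$. For a continuum, McMillan's condition is the special case of aspherical targets. We prove that
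\begin{quote}
\emph{a compactum is an ANR-divisor if and only if it is nearly movable and its total integral \v{C}ech cohomology is finitely generated.}
\end{quote}
For a continuum $X$ there is an equivalent form which shows what must be added to Dydak's criterion. In place of finite shape dimension one asks that, for some $d$, every map from $X$ to a $d$-connected complex be null-homotopic. Unlike finite shape dimension, this condition is necessary. It is not detected by the suspension of $X$, as Example~\ref{ex triple} shows.

We obtain these statements from a theorem on the one-point compactification $M^+$ of an arbitrary locally compact ANR $M$. The difficulty is one of uniformity. Obstruction theory removes one obstruction at a time, and each time one must pass to a smaller neighbourhood of infinity. In infinite dimensions this process need not stop. We use near movability to return to a neighbourhood chosen in advance, and only then decide how many obstructions have to be considered.

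The theorem has the following applications.
\begin{itemize}
\item A compactum shape dominated by an ANR-divisor is an ANR-divisor. More generally, the property that $M^+$ is an ANR is inherited under domination of ends in the pro-homotopy category.
\item A movable compactum, of any dimension, is an ANR-divisor exactly when its \v{C}ech cohomology is finitely generated.
\item A product of two compacta is an ANR-divisor exactly when both factors are.
\end{itemize}

\begin{remark*}
The results of~\cite{Dy1,Dy2,Hy2} are recalled for credit and comparison, and no proof below depends on them. Apart from standard homotopy theory and shape theory, we use only the results stated in Subsection~\ref{sec ANR}.
\end{remark*}

\tableofcontents

\section{Near movability}

\subsection{Conventions}

A \emph{compactum} is a non-empty compact metrizable space and a \emph{continuum} is a connected compactum. ANRs are separable and metrizable, and $Q$ is the Hilbert cube. A \emph{complex} is a CW complex, and aspherical complexes are connected. A map is \emph{null} if it is homotopic to a constant map. Cohomology has integer coefficients unless others are displayed. We write $H^*$ for the direct sum $\bigoplus_j H^j$, so that finite generation of $H^*$ includes vanishing in all large degrees.

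\subsection{Towers, compacta and ends}

A \emph{tower} $\bX$ is an inverse sequence $X_0\leftarrow X_1\leftarrow\cdots$ of spaces having the homotopy type of complexes. Its bonding maps are written $p_{nm}\colon X_m\to X_n$. We say that a map $f$ defined on $X_n$ is \emph{null on $X_m$} if $fp_{nm}$ is null. We put $H^j(\bX)=\colim_n H^j(X_n)$. Towers are regarded as objects of the unpointed pro-homotopy category~\cite{MS}, and $\bX$ is \emph{dominated} by $\bY$ if it is a retract of $\bY$ in that category.

Every compactum $X$ is the limit of a tower of compact polyhedra $X_n$, which can be taken connected when $X$ is connected. Every map from $X$ to a complex factors, up to homotopy, through some $X_n$. A map from $X_n$ to a complex which is null on $X$ is null on some $X_l$. The cohomology of the tower is the \v{C}ech cohomology $\cH^*(X)$. For any embedding $X\subseteq Q$, the tower is isomorphic to a cofinal tower of open neighbourhoods of $X$. Shape domination of compacta means domination of these towers. For all this, see~\cite{MS}.

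Let $M$ be a non-compact, locally compact ANR, and let $C_0\subseteq C_1\subseteq\cdots$ be a cofinal sequence of compact subsets. The \emph{end} of $M$ is the tower $\eM=(M\setminus C_n)_n$. The \emph{compactly supported cohomology} of $M$ is $H^j_c(M)=\colim_n H^j(M,M\setminus C_n)$. Up to isomorphism, both are invariants of the proper homotopy type of $M$.

\subsection{Nearly movable towers}

Let $\K$ be a class of complexes. A tower $\bX$ is \emph{nearly movable with respect to $\K$} if for each $n$ there is $m\geqslant n$ with the following property:
\begin{quote}
every map $X_n\to K$, with $K\in\K$, which is null on some $X_l$ is null on $X_m$.
\end{quote}
Here $m$ may not depend on $K$, on the map or on $l$. When $\K$ is the class of all complexes, we say that $\bX$ is \emph{nearly movable}.

\begin{lemma}\label{lem domination}
Suppose that $\bX$ is dominated by $\bY$.
\begin{enumerate}[(a)]
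\item If $\bY$ is nearly movable with respect to $\K$, then so is $\bX$.
\item If $H^*(Y_k)\to H^*(\bY)$ is surjective for some $k$, then $H^*(X_n)\to H^*(\bX)$ is surjective for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\colon\bX\to\bY$ and $r\colon\bY\to\bX$ satisfy $rs=1$, and write $q$ for the bonding maps of $\bY$.

(a) Given $n$, represent $r$ by a map $r_n\colon Y_k\to X_n$, and let $k'\geqslant k$ be given by near movability of $\bY$. For large $m$, the morphism $s$ is represented by a map $s_{k'}\colon X_m\to Y_{k'}$ with $r_nq_{kk'}s_{k'}\simeq p_{nm}$. Suppose that $f\colon X_n\to K$, with $K\in\K$, is null on $X_l$. For large $l'$ the map $r_nq_{kl'}$ factors through $p_{nl}$ up to homotopy, so $fr_n$ is null on $Y_{l'}$. Hence $fr_n$ is null on $Y_{k'}$, and $f$ is null on $X_m$.

(b) The map $s^*\colon H^*(\bY)\to H^*(\bX)$ is surjective. If $X_n\to Y_k$ represents $s$, then the surjection $H^*(Y_k)\to H^*(\bY)\to H^*(\bX)$ factors through $H^*(X_n)$.
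\end{proof}

In particular, these properties are invariant under isomorphism. We may therefore apply them to compacta and to ends without specifying a tower.

\subsection{Aspherical and highly connected targets}

Let $X$ be a continuum, written as the limit of connected compact polyhedra $X_n$. For $l\geqslant n$, let $R_{nl}$ be the normal closure in $\pi_1(X_n)$ of the image of $\pi_1(X_l)$; it does not depend on choices of base paths. The continuum $X$ is \emph{nearly $1$-movable}~\cite{Mc} if for each $n$ there is $m\geqslant n$ such that $R_{nm}\subseteq R_{nl}$ for all $l\geqslant n$.

\begin{lemma}\label{lem aspherical}
A continuum is nearly $1$-movable if and only if it is nearly movable with respect to aspherical complexes.
\end{lemma}

\begin{proof}
A map $X_n\to K(G,1)$ is null on $X_l$ exactly when the induced homomorphism $\pi_1(X_n)\to G$ kills $R_{nl}$. This gives the `only if' part. For the `if' part, take $G=\pi_1(X_n)/R_{nl}$.
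\end{proof}

\begin{lemma}\label{lem connected}
Let $X$ be a continuum and let $d\geqslant1$ be such that $\cH^j(X)=0$ for $j>d$. Then $X$ is nearly movable with respect to $d$-connected complexes if and only if every map from $X$ to a $d$-connected complex is null.
\end{lemma}

\begin{proof}
For the `if' part, let $X_n^{(d)}$ be the $d$-skeleton of $X_n$. The complex $X_n/X_n^{(d)}$ is $d$-connected, so the quotient map $X_n\to X_n/X_n^{(d)}$ is null on $X$, and hence on some $X_m$. Every map from $X_n$ to a $d$-connected complex factors through this quotient map up to homotopy, and so it is null on $X_m$.

For the `only if' part, let $f\colon X_n\to K$ with $K$ $d$-connected, and let $m$ be given by near movability. Choose $r\geqslant\max(d,\dim X_m)$, and let $K\to K[r]$ be the $r$-th Postnikov section. By the universal coefficient theorem, $\cH^j(X;A)=0$ for all $j>d$ and all abelian groups $A$. Thus each obstruction to lifting $X_n\to K[r]$ through the finitely many connected covers of $K[r]$ vanishes further up the tower, and $X_n\to K[r]$ is null on some $X_l$. It is therefore null on $X_m$. Since $K\to K[r]$ is $(r+1)$-connected and $\dim X_m\leqslant r$, the map $f$ itself is null on $X_m$.
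\end{proof}

\subsection{Examples}

\begin{example}\label{ex movable}
A tower is \emph{movable} if for each $n$ there is $m$ such that $p_{nm}$ factors, up to homotopy, through $p_{nl}$ for every $l\geqslant n$. Such a tower is clearly nearly movable. For instance, the Hawaiian earring is nearly movable, although its \v{C}ech cohomology is not finitely generated.
\end{example}

\begin{example}\label{ex CC}
The Case--Chamberlin curve~\cite{CC} is the limit of copies of $S^1\vee S^1$, with bonding maps $a\mapsto[a,b]$, $b\mapsto[a^2,b^2]$. It has the cohomology of a point, and every map from it to a simply connected complex is null. The bonding maps are injective on $\pi_1$, so all the groups $R_{nm}$ are non-trivial. On the other hand, $R_{nl}$ lies in the $(l-n)$-th derived subgroup of a free group, so $\bigcap_lR_{nl}$ is trivial. Hence the curve is not nearly $1$-movable.
\end{example}

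In the next two examples we use the Bott--Samelson theorem~\cite{Wh}. If $W$ is a wedge of odd spheres of dimension at least $3$, then $H_*(\Omega W;\QQ)$ is the free associative algebra on one generator of even degree for each sphere. Whitehead products correspond, up to sign, to commutators in this algebra.

\begin{example}\label{ex triple}
Let $X_n$ be a wedge of two spheres of dimension $2\cdot3^n+1$, with inclusions $a$ and $b$. Let $X_{n+1}\to X_n$ be given by the Whitehead products $[a,[a,b]]$ and $[b,[a,b]]$, and let $X$ be the limit. Then $X$ is nearly $1$-movable and has the cohomology of a point. Its suspension has trivial shape, because Whitehead products suspend to zero.

The two commutators are linearly independent and homogeneous of the same length in $\QQ\langle a,b\rangle$. So each bonding map is injective on rational loop space homology, and no $p_{nl}$ is null. Thus $X\to X_n$ is an essential map to a $2\cdot3^n$-connected complex, for every $n$. By Lemma~\ref{lem connected}, $X$ is not nearly movable.
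\end{example}

\begin{example}\label{ex ad}
Let $X_n=S^3\vee S^{2n+3}$, with inclusions $\iota$ and $x_n$. Let $X_{n+1}\to X_n$ be given by $\iota$ and $[\iota,x_n]$. The limit $X$ is nearly $1$-movable and has the cohomology of $S^3$. A map from $X_n$ to a $3$-connected complex kills $\iota$, and hence is null on $X_{n+1}$. So every map from $X$ to a $3$-connected complex is null.

For $l>n$, the image of $x_l$ in $\pi_{2l+3}(X_n)\otimes\QQ$ is a non-zero iterated bracket, whereas $\pi_{2l+3}(S^3)\otimes\QQ=0$. Consequently $p_{nl}$ cannot be deformed into $S^3$, and it does not factor through $X_{l+1}$ up to homotopy. Hence $X$ has infinite shape dimension and is not movable.
\end{example}

\section{The characterization theorem}\label{sec theorem}

For a locally compact space $M$, we write $M^+=M\cup\{\infty\}$ for its one-point compactification. Our main theorem is proved in Section~\ref{sec proof}.

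\begin{theorem}\label{thm ends}
For a non-compact, locally compact ANR $M$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $M^+$ is an ANR.
\item $H^*_c(M)$ is finitely generated and $\eM$ is nearly movable.
\item $H^*_c(M)$ is finitely generated, and $\eM$ is nearly movable both with respect to aspherical complexes and, for some $d$, with respect to $d$-connected complexes.
\item $\eM$ is nearly movable, and $H^*(M\setminus C)\to H^*(\eM)$ is surjective for some compact $C\subseteq M$.
\end{enumerate}
\end{theorem}

The characterization of ANR-divisors is the case where $M$ is the complement of a compactum in a face of the Hilbert cube.

\begin{theorem}\label{thm divisors}
For a compactum $X$, the following conditions are equivalent.
\begin{enumerate}[(a)]
\item $X$ is an ANR-divisor.
\item $\cH^*(X)$ is finitely generated and $X$ is nearly movable.
\end{enumerate}
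If $X$ is a continuum, they are also equivalent to:
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item $\cH^*(X)$ is finitely generated, $X$ is nearly $1$-movable, and there is $d$ such that every map from $X$ to a $d$-connected complex is null.
\end{enumerate}
\end{theorem}

\begin{proof}
Embed $X$ in a face of $Q$ and put $M=Q\setminus X$, so that $M^+=Q/X$. By Theorem~\ref{thm Hyman}, $X$ is an ANR-divisor if and only if $M^+$ is an ANR.

A face can be pushed off itself instantly, so $U\setminus X\to U$ is a homotopy equivalence for every open $U\subseteq Q$. Hence $\eM$ is isomorphic to the tower of open neighbourhoods of $X$. Moreover, $H^j_c(M)\cong\colim_U H^j(Q,U)$ is the reduced \v{C}ech cohomology of $X$ in degree $j-1$. So (a) and (b) are conditions (i) and (ii) of Theorem~\ref{thm ends}.

For a continuum, we may enlarge $d$ so that $d\geqslant1$ and $\cH^j(X)=0$ for $j>d$. Then (c) is condition (iii), by Lemmas~\ref{lem aspherical} and~\ref{lem connected}.
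\end{proof}

Examples~\ref{ex movable}, \ref{ex CC} and~\ref{ex triple} show that none of the three requirements in (c) follows from the other two. Example~\ref{ex triple} also shows that the last requirement cannot be replaced by a condition on the shape of the suspension. Example~\ref{ex ad} is an ANR-divisor which is neither movable nor of finite shape dimension; for ANR-divisors of infinite shape dimension, compare~\cite{Dy1}.

\begin{corollary}\label{cor domination}
A compactum shape dominated by an ANR-divisor is an ANR-divisor. If $M$ and $N$ are non-compact, locally compact ANRs such that $\eM$ is dominated by $\varepsilon N$ and $N^+$ is an ANR, then $M^+$ is an ANR.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem domination}, condition (iv) of Theorem~\ref{thm ends} passes to dominated towers. So does condition (b) of Theorem~\ref{thm divisors}, since a direct summand of a finitely generated abelian group is finitely generated.
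\end{proof}

\begin{corollary}
Let $X$ be a movable compactum, or a nearly $1$-movable continuum of finite shape dimension. Then $X$ is an ANR-divisor if and only if $\cH^*(X)$ is finitely generated.
\end{corollary}

\begin{proof}
In the first case use (b) and Example~\ref{ex movable}. In the second use (c): if $X$ has shape dimension at most $d$, then every map from $X$ to a $d$-connected complex is null.
\end{proof}

The second case is the cohomological form of Dydak's theorem. We can also say when the quotient is an absolute retract.

\begin{corollary}
For a compactum $X\subseteq Q$, the quotient $Q/X$ is an absolute retract if and only if $X$ is nearly movable and has the \v{C}ech cohomology of a point.
\end{corollary}

\begin{proof}
The reduced cohomology of $Q/X$ is that of $X$, shifted by one degree. With Theorem~\ref{thm divisors}, this gives the `only if' part.

Conversely, the hypotheses make $Q/X$ an acyclic compact ANR and make $X$ connected. Write $X$ as a decreasing intersection of connected compact ANR neighbourhoods $P_n$. Then $Q/X$ is the limit of the spaces $Q/P_n\simeq\Sigma P_n$, which are simply connected. Being an ANR, $Q/X$ is homotopy dominated by one of them. It is therefore simply connected and acyclic, hence contractible, and so an absolute retract.
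\end{proof}

\section{Preliminaries for the proof of the characterization theorem}

This section collects the known results that we need and sets up the notation of the proof.

\subsection{Absolute neighbourhood retracts}\label{sec ANR}

A closed set $B\subseteq Y$ is a \emph{strong neighbourhood deformation retract} if some neighbourhood of $B$ can be deformed into $B$, within $Y$, by a homotopy which fixes $B$ pointwise. Every point of an ANR has this property~\cite{Hu}.

\begin{theorem}[\cite{KL}, see also~\cite{Hy1}]\label{thm KL}
Let $B$ be a strong neighbourhood deformation retract of a metrizable space $Y$. If $B$ and $Y\setminus B$ are ANRs, then $Y$ is an ANR.
\end{theorem}

\begin{theorem}[\cite{Hy1}]\label{thm Hyman}
If a compactum $X$ is embedded in two ANRs $P$ and $P'$, then $P/X$ is an ANR if and only if $P'/X$ is an ANR.
\end{theorem}

\begin{theorem}[{\cite{Ch}, see also~\cite[Appendix~A]{Gu}}]\label{thm triangulation}
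Every locally compact ANR is properly homotopy equivalent to a countable, locally finite simplicial complex.
\end{theorem}

\subsection{Reduction to polyhedra}\label{sec polyhedra}

By Theorem~\ref{thm KL}, $M^+$ is an ANR if and only if some neighbourhood of $\infty$ contracts to $\infty$ in $M^+$, keeping $\infty$ fixed. A proper homotopy equivalence extends to a pointed homotopy equivalence of one-point compactifications, so it preserves this property. It also preserves conditions (ii)--(iv) of Theorem~\ref{thm ends}. By Theorem~\ref{thm triangulation}, we may therefore assume that $M$ is a countably infinite, locally finite simplicial complex. It need not be connected or finite-dimensional.

Enumerate the vertices of $M$, and let $N_n$ be the subcomplex of simplices which contain none of the first $n$ vertices. Then $M=N_0\supseteq N_1\supseteq\cdots$, each $N_n$ contains all but finitely many simplices of $M$, and the tower $(N_n)_n$ is isomorphic to $\eM$. The compact sets
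$$Y_n=N_n\cup\{\infty\}$$
form a basis of neighbourhoods of $\infty$ in $M^+$. For $l\geqslant n$, the space $Y_n$ is obtained from $Y_l$ by attaching finitely many cells. In particular, $Y_l\subseteq Y_n$ is a cofibration, and $Y_n/Y_l=N_n/N_l$ is a finite pointed complex.

Since the $N_n$ are complexes, maps from them are unaffected when the target is replaced by a CW approximation. We shall use loop spaces and homotopy fibres as targets without further comment.

\subsection{Compactly supported maps}

Let $(K,*)$ be a pointed complex. A map $f\colon N_n\to K$ is \emph{compactly supported} if $f(N_l)=\{*\}$ for some $l$. Such a map has a class in the pointed set
$$[N_n,K]_c=\colim_l\,[N_n/N_l,K]_*.$$
We say that $f$ \emph{vanishes on $N_m$}, where $m\geqslant n$, if its restriction is trivial in $[N_m,K]_c$. This means that there is a homotopy from $f|_{N_m}$ to the constant map $*$ which is stationary on some $N_k$. It is a stronger requirement than being null on $N_m$.

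\subsection{Compactly supported cohomology}

For an abelian group $A$, we have
$$[N_n,K(A,j)]_c=\colim_l H^j(N_n,N_l;A)=H^j_c(N_n;A).$$
The sequences of the triples $(M,N_n,N_l)$ and of the pairs $(N_n,N_l)$ give, in the colimit over $l$, exact sequences
\begin{gather}
H^j(M,N_n)\to H^j_c(M)\to H^j_c(N_n)\to H^{j+1}(M,N_n),\label{eq triple}\\
H^{j-1}(N_n)\to H^{j-1}(\eM)\to H^j_c(N_n)\to H^j(N_n)\to H^j(\eM).\label{eq pair}
\end{gather}
The group $H^*(M,N_n)$ is finitely generated. So by~\eqref{eq triple}, $H^*_c(N_n)$ is finitely generated for one $n$ if and only if it is so for all $n$.

The finitely supported simplicial cochains of $N_n$ form a complex of free abelian groups, whose tensor product with $A$ computes $H^*_c(N_n;A)$. This gives exact sequences, natural in $n$,
\begin{equation}\label{eq uct}
0\to H^j_c(N_n)\otimes A\to H^j_c(N_n;A)\to\Tor(H^{j+1}_c(N_n),A)\to0.
\end{equation}

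\section{Proof of the characterization theorem}\label{sec proof}

We now prove Theorem~\ref{thm ends}, in the notation of Subsection~\ref{sec polyhedra}. The proof is divided into \ref{step last} steps, of which the first is an outline.

\step{Outline of the proof}

All four conditions will be compared with the following one.
\begin{quote}
(V) For each $n$ there is $m\geqslant n$ such that every compactly supported map from $N_n$ to a pointed complex vanishes on $N_m$.
\end{quote}
Steps~\ref{step iV} and~\ref{step Vi} show that (V) is equivalent to (i). Steps~\ref{step Viv} and~\ref{step ivii} show that (V) implies (iv) and that (iv) implies (ii). Clearly (ii) implies (iii).

The main task is to deduce (V) from (iii). In Steps~\ref{step coefficients}--\ref{step covers} we reduce to highly connected targets $K$. Near movability then makes the given map null, but the null-homotopy need not be compactly supported. The defect is a map $N_k\to\Omega K$, introduced in Step~\ref{step loops}, and we have no control over $k$. Step~\ref{step extension} shows that every such map extends over all of $M$ once it has been restricted further towards infinity. This removes the defect.

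\step{Condition (i) implies (V)}\label{step iV}

Suppose that $M^+$ is an ANR. Let $h\colon W\times I\to M^+$ contract a neighbourhood $W$ of $\infty$ to $\infty$, keeping $\infty$ fixed. Given $n$, compactness of $I$ provides $m\geqslant n$ with $Y_m\subseteq W$ and $h(Y_m\times I)\subseteq Y_n$.

Let $f\colon N_n\to K$ satisfy $f(N_l)=\{*\}$, and extend it by $f(\infty)=*$. Choose $k\geqslant m$ with $h(Y_k\times I)\subseteq Y_l$. Then $fh$ restricts to a homotopy from $f|_{N_m}$ to $*$ which is stationary on $N_k$.

\step{Condition (V) implies (i)}\label{step Vi}

This step is a limiting argument of a kind familiar in the theory of retracts. After passing to a subsequence of $(N_n)_n$ which starts with $N_0$, we may assume that (V) holds with $m=n+1$. Apply it to the quotient map $N_n\to N_n/N_{n+2}$. The resulting homotopy is stationary near infinity, so it extends to a pointed null-homotopy of $Y_{n+1}\to Y_n/Y_{n+2}$.

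Let $C$ denote the reduced cone, with base point $\infty$. Since $Y_{n+2}\subseteq Y_n$ is a cofibration, $Y_n\cup CY_{n+2}\to Y_n/Y_{n+2}$ is a pointed homotopy equivalence. Hence the inclusion $Y_{n+1}\subseteq Y_n$ extends to a map
$$r_n\colon CY_{n+1}\to Y_n\cup CY_{n+2}.$$
Put $E_n=Y_0\cup CY_{n+1}$, and consider the following maps:
\begin{itemize}
\item $R_n\colon E_n\to E_{n+1}$, which is the identity on $Y_0$ and is $r_n$ on the cone;
\item $\pi_n\colon E_n\to Y_0/Y_n$, which collapses $Y_n\cup CY_{n+1}$;
\item the quotient map $q_n\colon Y_0/Y_{n+1}\to Y_0/Y_n$.
\end{itemize}
We have $q_n\pi_{n+1}R_n=\pi_n$. Indeed, both sides are the quotient map on $Y_0$, and both send $CY_{n+1}$ to the base point. So the maps $\pi_nR_{n-1}\cdots R_0$ are compatible, and they define a map
$$F\colon E_0\to\lim_n\,Y_0/Y_n.$$
Since $Y_0$ is compact Hausdorff and $\bigcap_nY_n=\{\infty\}$, the canonical map from $Y_0$ to this limit is a homeomorphism. Under this identification, $F$ is the identity on $Y_0$. Its restriction to $CY_1$ therefore contracts $Y_1$ to $\infty$ in $Y_0=M^+$, keeping $\infty$ fixed. By Theorem~\ref{thm KL}, $M^+$ is an ANR.

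\step{Condition (V) implies (iv)}\label{step Viv}

Let $m$ be given for $n$ by (V), and let $f\colon N_n\to K$ be null on $N_l$. By the homotopy extension property, $f$ is homotopic to a map which is constant on $N_l$. Taking this constant as base point, we get a compactly supported map. It vanishes on $N_m$, so $f$ is null on $N_m$. Thus $\eM$ is nearly movable.

Now take $n=0$ and $K=K(\ZZ,j)$. We find $m$ such that $H^j_c(M)\to H^j_c(N_m)$ is zero for all $j$. The coboundary $H^{j-1}(\eM)\to H^j_c(N_m)$ factors through this map. So by~\eqref{eq pair}, $H^*(N_m)\to H^*(\eM)$ is surjective.

\step{Condition (iv) implies (ii)}\label{step ivii}

Suppose that $H^*(N_n)\to H^*(\eM)$ is surjective. By~\eqref{eq pair}, its kernel is isomorphic to $H^*_c(N_n)$. Let $m$ be given for $n$ by near movability. Applying near movability to the targets $K(\ZZ,j)$, we see that every class in the kernel restricts to zero on $N_m$. So the kernel is the image of the finitely generated group $H^*(N_n,N_m)$. Hence $H^*_c(N_n)$ is finitely generated, and so is $H^*_c(M)$.

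\step{Cohomology with arbitrary coefficients}\label{step coefficients}

From here on we assume (iii) and prove (V). Enlarging $d$ if necessary, we may suppose that $d\geqslant1$ and that $H^j_c(M)=0$ for $j>d$. By~\eqref{eq uct},
\begin{equation}\label{eq top}
H^j_c(M;A)=0\quad\text{for all $j>d$ and all abelian groups $A$.}
\end{equation}

We claim that \emph{for each $n$ there is $m\geqslant n$ such that $H^j_c(N_n;A)\to H^j_c(N_m;A)$ is zero for all $j$ and all $A$.}

Each element of $H^*_c(N_n)$ comes from some $H^*(N_n,N_l)$, and so restricts to zero in $H^*_c(N_l)$. As $H^*_c(N_n)$ is finitely generated, there is $n'$ such that $H^*_c(N_n)\to H^*_c(N_{n'})$ is zero. Likewise there is $m$ such that $H^*_c(N_{n'})\to H^*_c(N_m)$ is zero. By~\eqref{eq uct}, the first restriction sends $H^j_c(N_n;A)$ into the subgroup $H^j_c(N_{n'})\otimes A$, and the second kills that subgroup. This proves the claim.

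\step{The defect of a null-homotopy}\label{step loops}

Let $K$ be connected, and let $f\colon N_n\to K$ be compactly supported and null. Choose a homotopy $h$ from $f$ to the constant map $*$, and choose $k\geqslant n$ with $f(N_k)=\{*\}$. For $x\in N_k$, the path $h(x,-)$ is a loop. We call the resulting map
$$\varphi\colon N_k\to\Omega K$$
a \emph{defect} of $f$.

We claim that \emph{if $m\geqslant n$ and $\varphi|_{N_l}$ extends over $N_m$ for some $l\geqslant\max(k,m)$, then $f$ vanishes on $N_m$.}

Let $\psi\colon N_m\to\Omega K$ be such an extension. Following $h(x,-)$ by the reverse of $\psi(x)$ gives a homotopy $h'$ from $f|_{N_m}$ to $*$. For $x\in N_l$, the track of $h'$ is a loop followed by its reverse, and this contracts canonically with fixed end points. Apply the homotopy extension property to the pair
$$(N_m\times I,\ N_m\times\partial I\cup N_l\times I).$$
It deforms $h'$ into a homotopy from $f|_{N_m}$ to $*$ which is stationary on $N_l$, as claimed.

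\step{Eilenberg--Mac Lane targets}\label{step EM}

We show that \emph{for each $n$ there is $m\geqslant n$ such that every compactly supported map $N_n\to K(G,j)$ vanishes on $N_m$.} Here $G$ is a pointed set if $j=0$, a group if $j=1$, and an abelian group if $j\geqslant2$.

For $j\geqslant2$ this is Step~\ref{step coefficients}. The same step gives the case $j=0$, since a pointed set embeds in an abelian group with the base point going to zero.

Let $j=1$. Choose $n'$ for $n$ by near movability with respect to aspherical complexes, and then choose $m$ for $n'$ by Step~\ref{step coefficients}. A compactly supported map $f\colon N_n\to K(G,1)$ is constant on some $N_l$, so it is null on $N_{n'}$. Let $\varphi\colon N_k\to\Omega K(G,1)$ be a defect of $f|_{N_{n'}}$, with $k\geqslant m$. Passing to path components gives a locally constant function $\bar\varphi\colon N_k\to G$.

Let $A$ be the free abelian group on the set $G$, and regard $\bar\varphi$ as an element of $H^0(N_k;A)$. Its coboundary in $H^1_c(N_{n'};A)$ restricts to zero in $H^1_c(N_m;A)$. So for some $l\geqslant k$, the coboundary of $\bar\varphi|_{N_l}$ in $H^1(N_m,N_l;A)$ is zero. This means that $\bar\varphi|_{N_l}$ extends to a locally constant function $N_m\to A$. Composing with any retraction of sets $A\to G$, we obtain an extension with values in $G$.

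The components of $\Omega K(G,1)$ are weakly contractible, so $\varphi|_{N_l}$ extends over $N_m$ as well. By Step~\ref{step loops}, $f$ vanishes on $N_m$.

\step{Passing to highly connected targets}\label{step covers}

We show that \emph{for each $n$ there is $m\geqslant n$ with the following property. For every compactly supported $f\colon N_n\to K$, there are a $(d+1)$-connected pointed complex $K'$, a pointed map $u\colon K'\to K$ and a compactly supported $f'\colon N_m\to K'$ such that $uf'=f|_{N_m}$ in $[N_m,K]_c$.}

Put $K_{-1}=K$. For $0\leqslant j\leqslant d+1$, let $K_j$ be the homotopy fibre of $K_{j-1}\to K(\pi_jK,j)$, so that $K_j$ is $j$-connected. Put $n_{-1}=n$, and let $n_j$ be given for $n_{j-1}$ by Step~\ref{step EM}. These indices do not depend on $K$ or $f$.

Suppose that $f$ has been lifted to a compactly supported map $N_{n_{j-1}}\to K_{j-1}$. Its composite with $K_{j-1}\to K(\pi_jK,j)$ vanishes on $N_{n_j}$. So for some $l$, the induced pointed map $N_{n_j}/N_l\to K_{j-1}$ lifts to $K_j$. By induction, we may take $m=n_{d+1}$ and $K'=K_{d+1}$.

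\step{Extending maps into loop spaces}\label{step extension}

We show that \emph{if $K$ is $(d+1)$-connected and $\varphi\colon N_k\to\Omega K$ is any map, then $\varphi|_{N_{k'}}$ extends over $M$ for some $k'\geqslant k$.}

The order of the choices matters. First let $k'$ be given for $k$ by near movability with respect to $d$-connected complexes. Then choose $r\geqslant d$ such that the finitely many simplices of $M$ outside $N_{k'}$ have dimension at most $r$. Let $K\to K[r+1]$ be the Postnikov section, and put $L=\Omega K[r+1]$. Then $\Omega K\to L$ is $(r+1)$-connected, and $\pi_jL=0$ unless $d<j\leqslant r$. Let $\bar\varphi\colon N_k\to L$ be the composite of $\varphi$ with $\Omega K\to L$.

We first extend $\bar\varphi|_{N_l}$ over $M$ for some large $l$. The space $L$ is simply connected. So it is the top of a finite tower of principal fibrations $L[j]\to L[j-1]$ with fibres $K(\pi_jL,j)$, for $d<j\leqslant r$, where $L[d]$ is a point. Suppose that the map $N_l\to L[j-1]$ induced by $\bar\varphi$ has been extended over $M$. The obstruction to lifting this extension to $L[j]$, compatibly with the given lift on $N_l$, lies in $H^{j+1}(M,N_l;\pi_jL)$ and is natural in $l$. By~\eqref{eq top}, it becomes zero when $l$ is increased. After finitely many stages we obtain $l\geqslant k$ and $\psi\colon M\to L$ with $\psi|_{N_l}=\bar\varphi|_{N_l}$.

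The index $l$ depends on $r$, but we can return to $k'$. Using the loop structure of $L$, form the pointwise difference
$$\bar\varphi\cdot\psi^{-1}\colon N_k\to L.$$
It is null on $N_l$, and $L$ is $d$-connected. By the choice of $k'$, it is null on $N_{k'}$. As $L$ is connected, it follows that $\bar\varphi|_{N_{k'}}\simeq\psi|_{N_{k'}}$. By the homotopy extension property, $\bar\varphi|_{N_{k'}}$ extends over $M$.

Finally, the pair $(M,N_{k'})$ has relative dimension at most $r$, and $\Omega K\to L$ is $(r+1)$-connected. So this extension lifts, up to homotopy relative to $N_{k'}$, to a map $M\to\Omega K$ which extends $\varphi|_{N_{k'}}$.

\step{Condition (iii) implies (V)}\label{step last}

Given $n$, choose $n'$ by Step~\ref{step covers}. Then choose $m$ for $n'$ by near movability with respect to $d$-connected complexes.

Let $f\colon N_n\to K$ be compactly supported, and let $f'\colon N_{n'}\to K'$ be as in Step~\ref{step covers}. The map $f'$ is constant on some $N_l$, so it is null on $N_m$. Let $\varphi\colon N_k\to\Omega K'$ be a defect of $f'|_{N_m}$. By Step~\ref{step extension}, $\varphi|_{N_{k'}}$ extends over $M$, and hence over $N_m$, for some $k'\geqslant k$. By Step~\ref{step loops}, $f'$ vanishes on $N_m$. Therefore so does $f$.

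Since $m$ depends only on $n$, condition (V) holds. This finishes the proof of Theorem~\ref{thm ends}.

\section{Products}

In this section we use condition (c) of Theorem~\ref{thm divisors} to treat products. We first reduce to continua.

\begin{lemma}\label{lem components}
A compactum is an ANR-divisor if and only if it has finitely many components and each of them is an ANR-divisor.
\end{lemma}

\begin{proof}
If $X$ is an ANR-divisor, then $\cH^0(X)$ is finitely generated, so $X$ has finitely many components. Each is a retract of $X$, and Corollary~\ref{cor domination} applies.

Conversely, represent $X$ by the disjoint union of connected polyhedral towers for its components. Its cohomology is finitely generated. Given $n$, choose $m$ large enough to witness near movability of every component. If $f\colon X_n\to K$ is null on some $X_l$, then $f$ takes values in a single path component of $K$ and is null on each component of $X_m$. So it is null on $X_m$, and condition (b) holds.
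\end{proof}

\begin{theorem}
For compacta $X$ and $Y$, the product $X\times Y$ is an ANR-divisor if and only if both $X$ and $Y$ are ANR-divisors.
\end{theorem}

\begin{proof}
The factors are retracts of the product, so the `only if' part follows from Corollary~\ref{cor domination}.

For the converse we may assume, by Lemma~\ref{lem components}, that $X$ and $Y$ are continua. Write them as limits of connected compact polyhedra $X_n$ and $Y_n$, so that $X\times Y$ is the limit of the $X_n\times Y_n$. The K\"unneth formula shows that $\cH^*(X\times Y)$ is finitely generated. Each group $R_{nl}$ for the product is the product of the corresponding groups for the factors, so $X\times Y$ is nearly $1$-movable.

Let $d$ and $e$ be the integers given by (c) for $X$ and $Y$. Consider $f\colon X_n\times Y_n\to K$, where $K$ is $(d+e)$-connected, and let $S$ be the $d$-skeleton of $X_n$. The space $\Map(S,K)$ is $e$-connected. So the adjoint $Y_n\to\Map(S,K)$ of $f|_{S\times Y_n}$ is null on some $Y_m$. As $\Map(S,K)$ is connected, $f$ is null on $S\times Y_m$. Hence the map $X_n\times Y_m\to K$ induced by $f$ factors, up to homotopy, through
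$$(X_n\times Y_m)/(S\times Y_m)=(X_n/S)\wedge(Y_m)_+,$$
where $(Y_m)_+$ is $Y_m$ with a disjoint base point.

The complex $X_n/S$ is $d$-connected. So for some $k$, the map $X_k\to X_n/S$ is homotopic to the constant map at the base point. It follows that $f$ is null on $X_k\times Y_m$. Thus $X\times Y$ satisfies (c) with the integer $d+e$.
\end{proof}

\section{Concluding remarks}

We end with three directions which the results above leave open.

\subsection{Other compactifications}

Theorem~\ref{thm ends} concerns compactification by a single point. It is natural to ask for a similar criterion for the Freudenthal compactification of an infinite-dimensional ANR with infinitely many ends. More generally, one may consider any compactification with finite-dimensional remainder. This would require a form of near movability localized at the points of the remainder.

\subsection{Non-compact divisors}

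Hyman's theory~\cite{Hy1,Hy2} also allows a non-compact closed set to be collapsed, in which case the quotient is usually not metrizable. Our argument does not cover this case. Step~\ref{step extension} uses the fact that any two of the neighbourhoods $N_n$ differ by finitely many cells.

\subsection{Smaller classes of targets}

Theorem~\ref{thm ends}(iii) shows that, when the cohomology is finitely generated, near movability need only be tested on aspherical and on highly connected complexes. It would be interesting to know how much further the second class can be reduced. For instance, do wedges of spheres suffice, as they do in Example~\ref{ex triple}?

\end{document}
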